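\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\spt}{spt}

\title[An oscillation criterion for uniform positivity]
{A Sharp Oscillation Criterion for Uniformly Positive Scalar Curvature}
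\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^n,g)$, $n\ge3$, be a connected open manifold with $R_g>0$. We prove
that $M$ carries a complete metric with scalar curvature at least one whenever
the equation $\frac{4(n-1)}{n}u''+R_gu=0$ oscillates along every divergent
curve. This contains the quadratic decay theorems of Chen and Wang--Zhu, and it
determines exactly which radial lower bounds force uniform positivity. The
criterion persists, with an explicit sharp constant, when $R_g$ is replaced by
a positive lower bound for the operator $-\gamma\Delta+R_g$ with
$\gamma<4n/(n-1)$. This range of $\gamma$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

An open manifold may carry a complete metric of positive scalar curvature but
no complete metric whose scalar curvature stays above a positive constant. The
basic example is $\R^2\times T^{n-2}$. On such a manifold, every positive
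scalar curvature must become small near infinity, and one would like to know
where and how fast.

\begin{question}
What is the weakest lower bound on the scalar curvature of an open manifold
that forces the existence of a complete metric of uniformly positive scalar
curvature?
\end{question}

Throughout, manifolds are smooth and connected, and \emph{open} means
noncompact and without boundary. For a complete metric $g$ with $R_g>0$ and a
point $p$, put $r_p=d_g(p,\cdot)$ and
\[
 \mathcal C_\infty(g)=\liminf_{r_p\to\infty}r_p^2R_g .
\]
Gromov proposed an answer in terms of this number
\cite[Section~3.6.1]{Gromov23}.

\begin{conjecture}[Gromov]\label{conj}
For each $n\ge3$ there is $C_n>0$ such that the following hold on every
orientable open $n$-manifold $M$ that has a complete metric of positive scalar
curvature.
\begin{enumerate}
\item[(G1)] The supremum of $\mathcal C_\infty$ over such metrics is at least
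$C_n$.
\item[(G2)] If this supremum exceeds $C_n$, then $M$ has a complete metric of
uniformly positive scalar curvature.
\end{enumerate}
\end{conjecture}

Part (G2) is now known with the optimal constant $C_n=(n-1)/n$. It is due to
Chen \cite{Chen} for $n=3$, and to Wang and Zhu, first for $4\le n\le7$
\cite{WZ1} and then for all $n\ge3$ without orientability \cite{WZ2}.

We weaken the hypothesis in three ways. The decay bound is replaced by a
condition that is tested on one curve at a time. Completeness of $g$ is
dropped. The pointwise curvature bound is replaced by a spectral one.

A \emph{divergent curve} is a proper Lipschitz curve $\sigma\colon[0,L)\to M$,
$0<L\le\infty$, parametrized by arclength. A second order linear equation is
\emph{oscillatory} if its nonzero solutions have infinitely many zeros. We
write $-\gamma\Delta_g+R_g\ge V$ if
\[
 \int_M\bigl(\gamma|\nabla\phi|^2+R_g\phi^2\bigr)\,dV_g
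 \ge\int_MV\phi^2\,dV_g\qquad\text{for all }\phi\in C_c^\infty(M).
\]
For $0\le\gamma<4n/(n-1)$, set
\begin{equation}\label{eq:constant}
 C_{n,\gamma}=\frac{4(n-1)-(n-2)\gamma}{4n-(n-1)\gamma}.
\end{equation}
The pointwise case is $\gamma=0$ and $V=R_g$, where $C_{n,0}=(n-1)/n$.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $0\le\gamma<4n/(n-1)$. Let $(M^n,g)$ be an open Riemannian
manifold, not assumed complete or orientable, such that
$-\gamma\Delta_g+R_g\ge V$ for a smooth function $V>0$. Suppose that
\[
 4C_{n,\gamma}\,u''(s)+V(\sigma(s))\,u(s)=0
\]
is oscillatory for every divergent curve $\sigma$. Then $M$ admits a complete
smooth metric $\bar g$ with $R_{\bar g}\ge1$.
\end{theorem}

For lower bounds that depend only on a distance function, the criterion is
both necessary and sufficient.

\begin{theorem}\label{thm:radial}
Let $n\ge3$ and $0\le\gamma<4n/(n-1)$, and let $k(r)$ be a smooth positive
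function defined for large $r$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The equation $4C_{n,\gamma}u''+ku=0$ is oscillatory at infinity.
\item Whenever a complete open manifold $(M^n,g)$ satisfies
$-\gamma\Delta_g+R_g\ge V$, with $V>0$ smooth and $V\ge k(d_g(K,\cdot))$ near
infinity for some compact set $K\ne\varnothing$, it admits a complete metric
with $R\ge1$.
\end{enumerate}
If $k$ is nonincreasing, one may require in \textup{(2)} that $K$ be a point.
\end{theorem}

\begin{corollary}\label{cor:explicit}
Let $(M^n,g)$, $n\ge3$, be a complete open manifold with $R_g>0$, and put
$k(r)=\min_{\{r_p=r\}}R_g$. Each of the following implies that $M$ admits a
complete metric with $R\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.3em]
\item For some $C>1$ and all large $r$,
$\displaystyle\ r^2k(r)\ge\frac{n-1}{n}\Bigl(1+\frac{C}{\log^2r}\Bigr)$.
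\item $\displaystyle\limsup_{T\to\infty}\frac1{\log T}\int_1^Trk(r)\,dr
>\frac{n-1}{n}$.
\item For some $\theta<1$, every divergent curve has
$\displaystyle\int_0^\infty(1+s)^\theta R_g(\sigma(s))\,ds=\infty$.
\end{enumerate}
In \textup{(i)}, the value $C=1$ is not sufficient.
\end{corollary}

The hypothesis $\mathcal C_\infty(g)>(n-1)/n$ of \cite{Chen,WZ1,WZ2} is a
special case of (ii). Condition (i) reaches the critical value
$\mathcal C_\infty(g)=(n-1)/n$, and (ii) and (iii) allow
$\mathcal C_\infty(g)=0$. The case $V=1$ of Theorem~\ref{thm:main} gives the
following.

\begin{corollary}\label{cor:spectral}
Let $n\ge3$ and $0\le\gamma<4n/(n-1)$. If an open $n$-manifold has a complete
metric with $-\gamma\Delta+R\ge1$, then it has a complete metric with $R\ge1$.
This fails for every $\gamma\ge4n/(n-1)$.
\end{corollary}

\begin{remark}
We do not settle \textup{(G1)}. Appendix~\ref{app:nil} describes a candidate
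counterexample in dimension four, but proves the required bound only for a
class of symmetric metrics.
\end{remark}

\subsection*{Background and related work}

The first threshold for (G2) was obtained in dimension three by Balacheff, Gil
Moreno de Mora Sard\`a and Sabourau \cite{BGS}. Chen \cite{Chen} found the
optimal one by using Gromov's $\mu$-bubbles \cite{Gromov23}, with a prescribed
function obtained from a Riccati equation in $r_p$. In \cite{WZ1}, Wang and Zhu
cut the manifold along these $\mu$-bubbles, gave each piece a metric with
product collars, and joined the pieces by long necks.

The closest work to ours is their second paper \cite{WZ2}, which replaces the
$\mu$-bubbles by one entire graph in a weighted product. We take three ideas
from it: the entire graph, a gradient estimate that is uniform under slow
changes of the vertical variable, and the conformal change by a power of the
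slope. Their construction starts from a proper function $s$ with $|ds|\le1$ and
$s^2R_g\ge C_1>(n-1)/n$, so it uses a fixed margin above the threshold at every
point. Our prescribed function is built without such a margin. The use of a
capillary term to produce long necks in graphs goes back to Schoen and Yau
\cite{SY}.

The number $4n/(n-1)$ is familiar from Davaux's inequality between scalar
curvature and the bottom of the spectrum \cite{Davaux}. Spectral versions of
band width estimates were proved by Hirsch, Kazaras, Khuri and Zhang
\cite{HKKZ}. Antonelli, Frenck and Hanke \cite{AFH} study spectral and
pointwise positivity on compact manifolds. The oscillation theory that we use
is classical; see \cite[Chapter~XI]{Hartman}.

\subsection*{Outline of the proof}

The case $\gamma>0$ reduces to $\gamma=0$ by a conformal change. That change
may destroy completeness, which is why we allow incomplete metrics. For
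$\gamma=0$ there are three steps. First, we construct a function $b(x,\tau)$,
increasing in $\tau$, with
\begin{equation}\label{eq:intro-q}
 R_g+\frac{n}{n-1}b^2-2|d_xb|>0
\end{equation}
in a suitable strip of $M\times\R$. Second, we find an entire graph in the
strip with mean curvature $b$, after stretching the $\tau$-axis. Third, we
shrink the graph conformally until its scalar curvature is at least one. If the
stretching is strong enough, the result is still complete.

\subsection*{The barrier argument}

The new step is the first one. We regard \eqref{eq:intro-q} as a
Hamilton--Jacobi inequality. Along each curve leaving a compact set $K$, we
solve the Riccati equation $2y'=-R_g-\frac n{n-1}y^2$, and at each point we
take the supremum over all curves. Oscillation forces $y$ to blow down on every
divergent curve, and a compactness argument makes this uniform. So we get a
function that is very positive on $K$ and very negative outside a larger
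compact set. Since $R_g>0$, constants satisfy \eqref{eq:intro-q}, and the
inequality is preserved by maxima and minima. This lets us merge the functions
for an exhaustion of $M$ into one monotone family.

\subsection*{Organization}

Section~\ref{sec:barrier} constructs $b$, Section~\ref{sec:graph} constructs
the graph, and Section~\ref{sec:global} proves Theorem~\ref{thm:main}.
Section~\ref{sec:sharp} proves Theorem~\ref{thm:radial} and the corollaries.
Appendix~\ref{app:graph} contains the identities for graphs, and
Appendix~\ref{app:nil} concerns (G1).

\section{Barrier functions}\label{sec:barrier}

It is convenient to express nonoscillation by an integral inequality.

\begin{definition}
Let $V>0$ be continuous on $M$ and let $C>0$. A $1$-Lipschitz curve
$\sigma\colon I\to M$ is a \emph{Hardy curve for $(V,C)$} if
\begin{equation}\label{eq:hardy}
 \int_IV(\sigma(s))\,\phi(s)^2\,ds\le4C\int_I\phi'(s)^2\,ds
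\end{equation}
for every Lipschitz function $\phi$ with compact support in the interior of
$I$.
\end{definition}

By approximation, \eqref{eq:hardy} also holds if $\phi$ has compact support in
$I$ and vanishes at the endpoints that belong to $I$. We record two simple
facts.

First, on a Hardy curve a nonzero solution of $4Cu''+V(\sigma)u=0$ has at most
one interior zero. Otherwise its restriction between two zeros, extended by
zero, gives equality in \eqref{eq:hardy}. It then solves the equation on the
whole interior of $I$, which is impossible.

Second, the arclength reparametrization of a Hardy curve is a Hardy curve. To
see this, let $\ell(s)$ be the arclength function, test \eqref{eq:hardy} with
$\phi\circ\ell$, and use $0\le\ell'\le1$.

In the rest of this section and in Section~\ref{sec:graph}, we put
$c=n/(n-1)$ and assume:
\begin{equation}\label{eq:standing}
 R_g>0,\quad\text{and no divergent curve is a Hardy curve for }(R_g,1/c).
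\end{equation}

\begin{lemma}\label{lem:compact}
For every compact set $K\ne\varnothing$ there are a compact set $K'\supset K$
and $\varepsilon\in(0,1)$ such that no Hardy curve for
$((1-\varepsilon)R_g,1/c)$ joins $K$ to $M\setminus K'$.
\end{lemma}

\begin{proof}
Exhaust $M$ by compact sets with $K\subset\Int D_1$ and
$D_m\subset\Int D_{m+1}$. If the lemma fails, then for each $j\ge2$ there is a
Hardy curve $\sigma_j$ for $((1-1/j)R_g,1/c)$ that starts in $K$ at time $0$
and leaves $D_j$. For $m\le j$, let $t_{j,m}$ be the first time at which
$\sigma_j$ meets $\partial D_m$. Testing with $\sin(\pi s/t_{j,m})$ on
$[0,t_{j,m}]$ gives
\[
 t_{j,m}^2\min_{D_m}R_g\le8\pi^2/c .
\]
Pass to a diagonal subsequence such that $t_{j,m}\to t_m$ for every $m$. The
$t_m$ increase strictly; call their limit $L\in(0,\infty]$. By the
Arzel\`a--Ascoli theorem, we may assume that $\sigma_j$ converges locally
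uniformly to a curve $\sigma\colon[0,L)\to M$. This is a Hardy curve for
$(R_g,1/c)$, and $\sigma(t_m)\in\partial D_m$.

We claim that $\sigma$ is proper. Suppose that $\sigma(s_i)$ lies in a compact
set $D$ for some $s_i\to L$. Choose $\delta>0$ such that the closed
$\delta$-neighborhood $D'$ of $D$ is compact. If $L<\infty$, then
$\sigma([s_i,L))\subset D'$ for large $i$, contrary to
$\sigma(t_m)\in\partial D_m$. If $L=\infty$, let $\phi$ equal $1$ on
$[s_i,s_i+\delta]$ and fall linearly to $0$ on the two adjacent intervals of
length $s_i$. Then \eqref{eq:hardy} gives $\delta\min_{D'}R_g\le8/(cs_i)$,
which is false for large $i$.

Thus $\sigma$ is proper, and its arclength reparametrization contradicts
\eqref{eq:standing}.
\end{proof}

\begin{lemma}\label{lem:one-barrier}
Let $K$, $K'$ and $\varepsilon$ be as in Lemma~\ref{lem:compact}. For every
$T>0$ there is a locally Lipschitz function $h\colon M\to[-T,T]$ such that
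$h=T$ on $K$, $h=-T$ on $M\setminus K'$, and
\begin{equation}\label{eq:HJ}
 2|\nabla h|\le(1-\varepsilon)R_g+ch^2\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Write $V=(1-\varepsilon)R_g$. For a unit speed curve
$\sigma\colon[0,L]\to M$ with $L\ge0$ and $\sigma(0)\in K$, let $y_\sigma$
solve
\[
 2y'=-V(\sigma)-cy^2,\qquad y(0)=T,
\]
until it reaches $-T$, and let it equal $-T$ afterwards. Define $h(x)$ as the
supremum of $y_\sigma(L)$ over all such curves ending at $x$. Then $|h|\le T$,
and $h=T$ on $K$.

If $y_\sigma(L)>-T$, then $y=y_\sigma$ solves the equation on all of $[0,L]$.
For $\phi$ vanishing at the endpoints, integration by parts gives
\[
 \int V(\sigma)\phi^2=\int\bigl(4y\phi\phi'-cy^2\phi^2\bigr)
 \le\frac4c\int\phi'^2 .
\]
So $\sigma$ is a Hardy curve for $(V,1/c)$, and it ends in $K'$. Hence $h=-T$
outside $K'$.

Finally, extend almost optimal curves ending at $x$ by the short geodesic from
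$x$ to a nearby point $x'$. This gives
\[
 h(x')\ge h(x)-\tfrac12\bigl(V(x)+ch(x)^2+o(1)\bigr)\,d_g(x,x'),
\]
where $o(1)\to0$ as $d_g(x,x')\to0$, locally uniformly in $x$. Therefore $h$ is
locally Lipschitz, and \eqref{eq:HJ} holds wherever $h$ is differentiable.
\end{proof}

Fix a smooth proper function $\rho\colon M\to[0,\infty)$ with $\min\rho=0$.
Fix also a $\frac12$-Lipschitz function $\delta\colon M\to(0,1)$ that is so
small that, for every $x$, the closed ball $U_x$ of radius $\delta(x)$ about
$x$ is a compact normal ball on which
\begin{equation}\label{eq:balls}
 \Delta_gd_g(x,\cdot)^2\le4n,\qquad|\rho-\rho(x)|\le1 .
\end{equation}
Such a $\delta$ exists because every function that is locally bounded below by
a positive constant has a positive $\frac12$-Lipschitz minorant.

\begin{proposition}\label{prop:barrier}
There are a smooth function $b(x,\tau)$ on $M\times\R$ and continuous functions
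$0\le\tau_-<\tau_+$ on $M$, with $\tau_-$ proper, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\partial_\tau b>0$ everywhere;
\item for every $x\in M$ and $y\in U_x$,
\[
 b(y,\tau_-(x))<-\frac{2n}{\delta(x)},\qquad
 b(y,\tau_+(x))>\frac{2n}{\delta(x)};
\]
\item on the strip $\cS=\{(x,\tau):\tau_-(x)\le\tau\le\tau_+(x)\}$,
\[
 q:=R_g+cb^2-2|d_xb|>0 .
\]
\end{enumerate}
\end{proposition}

Note that both projections $\cS\to M$ and $\cS\to\R$ are proper.

\begin{proof}
\emph{Step 1: a Lipschitz family.}
Put $h_0=-6n/\delta$. Then $2|\nabla h_0|\le h_0^2$ a.e. Since
$\delta\le\frac32\delta(x)$ on $U_x$, we also have $h_0\le-2n/\delta(x)-2$
there.

For $i\ge1$, apply Lemma~\ref{lem:compact} to $K_i=\{\rho\le i\}$ to obtain
$K_i'$ and $\varepsilon_i$. We may take the $\varepsilon_i$ nonincreasing.
Choose $T_i\ge i$ with $T_i>\max_{K_i'}|h_0|$, and let $h_i$ be the function
given by Lemma~\ref{lem:one-barrier}. Set $\hat h_i=\max\{h_0,h_i\}$ on $K_i'$
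and $\hat h_i=h_0$ elsewhere. This function equals $h_0$ near $\partial K_i'$,
so it is locally Lipschitz. Define
\[
 b_0(x,\tau)=\max\Bigl\{h_0(x),\ \sup_{i\ge1}
 \min\{\hat h_i(x),\ \tau-i-T_i\}\Bigr\}.
\]
The $i$th term is at most $h_0(x)$ if $\tau\le i$ or $x\notin K_i'$. Hence only
finitely many terms matter locally, and $b_0$ is locally Lipschitz and
nondecreasing in $\tau$. The differential of a finite maximum or minimum agrees
a.e.\ with that of a function attaining it. Thus
\begin{equation}\label{eq:margin}
 R_g+cb_0^2-2|d_xb_0|\ge\varepsilon_iR_g\qquad\text{a.e. on }\{\tau\le i\}.
\end{equation}

\emph{Step 2: the strip.}
Let $i(x)$ be the least $i$ such that $U_x$ meets $K_i'$. Then $b_0=h_0$ on
$U_x\times(-\infty,i(x)]$, and $i(x)\to\infty$ as $x\to\infty$ by
\eqref{eq:balls}. Choose a continuous proper function $\tau_-$ with
$0\le\tau_-(x)\le i(x)$. Next, $b_0\ge i$ on $K_i\times[i+2T_i,\infty)$. So
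there is a continuous $\tau_+>\tau_-$ with
$b_0(\cdot,\tau_+(x))\ge2n/\delta(x)+2$ on $U_x$. Consequently (ii) holds for
every function $b$ with $|b-b_0|<2$.

\emph{Step 3: strict monotonicity and smoothing.}
Let $\cS'=\{\tau_--1\le\tau\le\tau_++1\}$. Each set $\cS'\cap\{\tau\le i\}$ is
compact. We can therefore choose a smooth function $e\colon\R\to(-1,0)$ with
$e'>0$ that is so close to $0$ on $[-1,\infty)$ that
\[
 2c\,|e(\tau)|\,|b_0|\le\tfrac12\varepsilon_iR_g
 \quad\text{on }\cS'\cap\{i-2\le\tau\le i\},\qquad i\ge1 .
\]
By \eqref{eq:margin}, the function $b_1=b_0+e(\tau)$ satisfies (i) a.e., and
(iii) a.e.\ on $\cS'$, with locally uniform margins.

Both conditions are open in the $1$-jet and convex in the differential, so the
smoothing procedure of Greene and Wu \cite{GW} preserves them. In detail,
mollify $b_1$ in the charts of a locally finite cover of $M\times\R$, and patch
the results by a partition of unity. For small mollification radii, the local
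approximations are uniformly close to $b_1$, and their differentials are
averages of nearby differentials of $b_1$. They thus satisfy (i), and (iii) on
$\cS$, with half the margins. The terms in which the partition of unity is
differentiated are bounded by a multiple of the uniform errors. If the radii
are small enough, we obtain a smooth $b$ with $|b-b_1|<1$ satisfying (i) and
(iii).
\end{proof}

\section{Prescribed mean curvature graphs}\label{sec:graph}

For a smooth function $f$ on an open subset of $M$, write
\[
 G=g+df\otimes df,\qquad W=\sqrt{1+|\nabla f|^2},\qquad X=\frac{\nabla f}{W},
 \qquad A=\frac{\Hess_gf}{W},
\]
and put $H=H(f)=\diver_gX=\tr_GA$ and $\omega=d\log W$. The identities that we
need are collected in Lemma~\ref{lem:identities}.

Call a smooth function $p\colon\R\to(0,1]$ \emph{admissible} if $|p'|\le1$ and
$|p''|\le1$. Every positive continuous function on $\R$ has an admissible
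minorant: add up the integer translates of a bump function with small positive
coefficients. Given an admissible $p$, let $\chi$ solve $\chi'=p(\chi)$ with
$\chi(0)=0$. Then $\chi$ is an increasing diffeomorphism of $\R$, and
\begin{equation}\label{eq:chi}
 |\chi''|\le\chi'\le1,\qquad|(\log\chi')'|\le1,\qquad|(\log\chi')''|\le1 .
\end{equation}
Let $b$, $\tau_\pm$, $\cS$ and $q$ be as in Proposition~\ref{prop:barrier}. We
consider the equation
\begin{equation}\label{eq:pde}
 H(f)=b(x,u),\qquad u=\chi(f).
\end{equation}

\begin{proposition}\label{prop:graph}
There is a continuous function $\Lambda$ on $M$ with the following property.
For every admissible $p$, equation \eqref{eq:pde} has a smooth solution on $M$
such that
\[
 \tau_-\le u\le\tau_+,\qquad p(u)\,W\le\Lambda .
\]
\end{proposition}

The point is that $\Lambda$ does not depend on $p$. The gradient estimate below
follows the argument of \cite[Section~3]{WZ2}.

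\begin{proof}
\emph{Step 1: height estimate.}
Suppose that $f$ solves \eqref{eq:pde} near $U_x$. Put $\delta=\delta(x)$,
$d=d_g(x,\cdot)$ and $v=\delta-\sqrt{\delta^2-d^2}\ge0$. By \eqref{eq:balls},
\[
 H(v)=\frac{\Delta_gd^2}{2\delta}\le\frac{2n}{\delta}.
\]
Since $v$ has infinite outward slope on $\partial U_x$, the maximum of $f-v$
over $U_x$ is attained at an interior point $y$. There
$b(y,u(y))=H(f)\le H(v)\le2n/\delta$, so $u(y)<\tau_+(x)$ by
Proposition~\ref{prop:barrier}. As $f(x)\le f(y)-v(y)\le f(y)$, we get
$u(x)<\tau_+(x)$. The minimum of $f+v$ gives $u(x)>\tau_-(x)$ in the same way.

\emph{Step 2: gradient estimate.}
Let $\zeta\in C_c^\infty(M)$ with $0\le\zeta\le1$. Suppose that $f$ solves
\eqref{eq:pde} near $\spt\zeta$, with $(x,u(x))\in\cS$ for $x\in\spt\zeta$. The
part of $\cS$ over $\spt\zeta$ is compact. On it we have $|b|+|d_xb|\le C$ and
$\partial_\tau b\ge\kappa>0$. Here and below, the constants depend on $\zeta$
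but not on $p$ or $f$. Differentiating \eqref{eq:pde} gives
\begin{equation}\label{eq:XH}
 X(H)=d_xb(X)+\partial_\tau b\cdot p(u)\,(W-W^{-1}).
\end{equation}
By Lemma~\ref{lem:identities} and \eqref{eq:chi}, on $\{\zeta>0\}$ we have
\[
 \Delta_G\log W\ge\kappa\,p(u)W-C,\qquad
 \Delta_G\log\chi'(f)\ge-C,\qquad
 \Delta_G\log\zeta\ge-C\zeta^{-2}.
\]
At a positive maximum of $\zeta^2\chi'(f)W=\zeta^2p(u)W$, the $G$-Laplacian of
its logarithm is nonpositive. Hence $\zeta^2p(u)W\le C$ there, and so
everywhere. Applying this to a locally finite family of cutoff functions
produces $\Lambda$.

\emph{Step 3: existence.}
Exhaust $M$ by smooth compact domains $\Omega_j$. By doubling, a neighborhood
of $\Omega_j$ embeds isometrically in a closed Riemannian manifold $N_j$. Let
$\zeta_j$ be a cutoff function supported in this neighborhood and equal to $1$
on $\Omega_j$. For $s\in[0,1]$, consider on $N_j$ the equation
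\[
 H(f)=\beta_s(x,f),\qquad
 \beta_s(x,t)=s\zeta_j(x)\,b(x,\chi(t))+(1-s\zeta_j(x))\,t .
\]
For $s=0$ it is solved by $f=0$. Since $\partial_t\beta_s>0$, the linearized
operator is invertible at every solution.

There is $t_j$, independent of $s$, with
$\beta_s(\cdot,-t_j)<0<\beta_s(\cdot,t_j)$. So every solution has $|f|\le t_j$.
At a maximum of $W$, identity \eqref{eq:jacobi} gives
$0\ge-C_j+\kappa_j(W-W^{-1})$ with $\kappa_j>0$. Thus $W$ is bounded
independently of $s$. The equation is then uniformly elliptic, and the H\"older
gradient and Schauder estimates \cite[Chapters~6 and~13]{GT} bound all
derivatives. The method of continuity yields a solution $f_j$ for $s=1$.

Each $f_j$ solves \eqref{eq:pde} on $\Omega_j$. On any compact subset of $M$,
Steps 1 and 2 bound $f_j$ and $\nabla f_j$ uniformly for large $j$. By interior
estimates, a subsequence converges smoothly to the desired solution.
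\end{proof}

The next lemma shows that the constant $c=n/(n-1)$ survives on the graph,
although the graph has dimension $n$ rather than $n-1$.

\begin{lemma}\label{lem:curvature}
The solution in Proposition~\ref{prop:graph} satisfies
\[
 R_G+2\Delta_G\log W\ge\min\{R_g,\ q(x,u)\}+|\omega|_G^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} and \eqref{eq:jacobi},
\[
 R_G+2\Delta_G\log W=R_g+H^2+|A|_G^2+2|\omega|_G^2+2X(H).
\]
Put $\vartheta=|X|_g=\sqrt{1-W^{-2}}$. By \eqref{eq:XH},
$X(H)\ge-\vartheta|d_xb|$.

Let $e$ be a $G$-unit vector parallel to $X$, arbitrary if $X=0$. Since
$\omega=A(X,\cdot)$ and $|X|_G^2=W^2-1$, the Cauchy--Schwarz inequality gives
\[
 |A|_G^2+|\omega|_G^2\ge W^2A(e,e)^2+\frac{(H-A(e,e))^2}{n-1}
 \ge\frac{H^2}{n-\vartheta^2}.
\]
The function $1+(n-\vartheta^2)^{-1}-c\vartheta$ is decreasing on $[0,1]$ and
vanishes at $\vartheta=1$, so it is nonnegative. Using $H=b$, we conclude that
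\[
 R_G+2\Delta_G\log W-|\omega|_G^2
 \ge R_g+\vartheta\bigl(cb^2-2|d_xb|\bigr)=(1-\vartheta)R_g+\vartheta q .
 \qedhere
\]
\end{proof}

\section{Global construction}\label{sec:global}

\begin{proposition}\label{prop:pointwise}
If \eqref{eq:standing} holds and $n\ge3$, then $M$ admits a complete metric
$\bar g$ with $R_{\bar g}\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the scales.}
The projection $\cS\to\R$ is proper. So there are positive continuous functions
$m(\tau)$ and $P(\tau)$ on $\R$ such that, for $(x,\tau)\in\cS$,
\[
 \min\{R_g(x),q(x,\tau)\}\ge2m(\tau),\qquad
 1+|b(x,\tau)|\le P(\tau),\qquad\Lambda(x)\le P(\tau).
\]
Choose a smooth function $\lambda(\tau)$ with $e^{2\lambda/(n-1)}m\ge1$. None
of these functions depends on $p$. We may therefore choose an admissible $p$ so
small that
\begin{equation}\label{eq:choice}
 p\,\bigl(2|\lambda''|+2P|\lambda'|+(n-2)\lambda'^2\bigr)\le m,
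 \qquad p^{\,n-2}e^\lambda P\le1 .
\end{equation}
Let $f$ and $u$ be given by Proposition~\ref{prop:graph}, and define
\[
 \bar g=e^{2\varphi}G,\qquad(n-1)\varphi=-\log W-\lambda(u).
\]

\emph{Step 2: scalar curvature.}
Put $\eta=d(\lambda(u))$. The conformal change formula reads
\[
 e^{2\varphi}R_{\bar g}=R_G+2\Delta_G\log W+2\Delta_G\lambda(u)
 -\frac{n-2}{n-1}|\omega+\eta|_G^2 ,
\]
and $\frac{n-2}{n-1}|\omega+\eta|_G^2\le|\omega|_G^2+(n-2)|\eta|_G^2$. From
\eqref{eq:chi} and \eqref{eq:laplace} we have
\[
 |du|_G\le p(u)\le1,\qquad|\Delta_Gu|\le p(u)P(u).
\]
Lemma~\ref{lem:curvature} and the first inequality in \eqref{eq:choice} now
give $e^{2\varphi}R_{\bar g}\ge m(u)$. Since $W\ge1$,
\[
 R_{\bar g}\ge e^{2\lambda(u)/(n-1)}m(u)\ge1 .
\]

\emph{Step 3: completeness.}
By the gradient estimate and the second inequality in \eqref{eq:choice},
\[
 |du|_{\bar g}^{\,n-1}\le e^{\lambda(u)}W\,p(u)^{n-1}
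 \le e^{\lambda(u)}P(u)\,p(u)^{n-2}\le1 .
\]
The function $u\ge\tau_-$ is proper, so $\bar g$ is complete.
\end{proof}

We now pass to spectral bounds. Write
\begin{equation}\label{eq:DE}
 D=4n-(n-1)\gamma,\qquad E=4(n-1)-(n-2)\gamma .
\end{equation}
For $0\le\gamma<4n/(n-1)$, both numbers are positive, $C_{n,\gamma}=E/D$, and
\begin{equation}\label{eq:DE-relations}
 nE-(n-1)D=\gamma,\qquad D-E=4-\gamma .
\end{equation}

\begin{proposition}\label{prop:hardy}
Let $n\ge3$ and $0\le\gamma<4n/(n-1)$. Suppose that an open manifold $(M^n,g)$
satisfies $-\gamma\Delta_g+R_g\ge V$ with $V>0$ smooth. If $M$ has no complete
metric with $R\ge1$, then it contains a divergent Hardy curve for
$(V,C_{n,\gamma})$.
\end{proposition}

\begin{proof}
For $\gamma=0$ we have $R_g\ge V$, and Proposition~\ref{prop:pointwise}
applies. Let $\gamma>0$. There is a smooth $w>0$ on $M$ with
\[
 -\gamma\Delta_gw+R_gw=Vw .
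\]
This is the argument of \cite[Theorem~1]{FCS}, which does not use completeness.
Indeed, the first Dirichlet eigenvalue of $-\gamma\Delta_g+R_g-V$ is positive
on each smooth compact domain, by strict domain monotonicity. One solves the
equation on an exhaustion with boundary value $1$, normalizes at a point, and
passes to a limit by the Harnack inequality.

Put $\psi=\frac{\gamma}{2(n-1)}\log w$ and $\tilde g=e^{2\psi}g$. Then
\[
 e^{2\psi}R_{\tilde g}=V+\beta|\nabla\psi|_g^2>0,\qquad
 \beta=\frac{(n-1)E}{\gamma}.
\]
By Proposition~\ref{prop:pointwise}, $(M,\tilde g)$ contains a divergent Hardy
curve $\sigma$ for $(R_{\tilde g},1/c)$. Parametrize it by $g$-arclength $s$,
and write $\psi'=(\psi\circ\sigma)'$. The $\tilde g$-arclength element is
$e^\psi ds$. Testing \eqref{eq:hardy} with $e^{\psi/2}\phi$ therefore gives
\[
 \int\bigl(V+\beta\psi'^2\bigr)\phi^2\,ds
 \le\frac4c\int\Bigl(\phi'+\frac{\psi'\phi}{2}\Bigr)^2ds .
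\]
By \eqref{eq:DE-relations}, $c\beta=nE/\gamma$ and
$c\beta-1=(n-1)D/\gamma>0$. Hence, for all real $y$ and $z$,
\[
 \frac4c\Bigl(y+\frac z2\Bigr)^2-\beta z^2
 \le\frac4c\cdot\frac{c\beta}{c\beta-1}\,y^2=4C_{n,\gamma}\,y^2 .
\]
Taking $y=\phi'$ and $z=\psi'\phi$ shows that $\sigma$ is a Hardy curve for
$(V,C_{n,\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the conclusion fails, Proposition~\ref{prop:hardy} gives a divergent Hardy
curve for $(V,C_{n,\gamma})$. Along it, a nonzero solution of
$4C_{n,\gamma}u''+Vu=0$ has at most one interior zero. This contradicts the
hypothesis.
\end{proof}

\section{Radial bounds and sharpness}\label{sec:sharp}

\begin{lemma}\label{lem:radial}
In the setting of Proposition~\ref{prop:hardy}, suppose that $g$ is complete
and that $M$ has no complete metric with $R\ge1$. Let $K\ne\varnothing$ be
compact, and let $k\ge0$ be a Borel function with $V\ge k(d_g(K,\cdot))$ near
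infinity. Then there is $r_0$ such that
\begin{equation}\label{eq:radial-hardy}
 \int k\phi^2\,dr\le4C_{n,\gamma}\int\phi'^2\,dr
\end{equation}
for all Lipschitz $\phi$ with compact support in $(r_0,\infty)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the curve given by Proposition~\ref{prop:hardy}. It has
infinite length because $g$ is complete. The function
$\varrho(s)=\max_{[0,s]}d_g(K,\sigma)$ is nondecreasing, $1$-Lipschitz and
unbounded. Wherever $\varrho'(s)>0$, we have $\varrho(s)=d_g(K,\sigma(s))$.
Thus, for large $r_0$,
\[
 \int k\phi^2\,dr=\int k(\varrho)\phi(\varrho)^2\varrho'\,ds
 \le\int V(\sigma)\phi(\varrho)^2\,ds
 \le4C_{n,\gamma}\int\phi'(\varrho)^2\varrho'^2\,ds
 \le4C_{n,\gamma}\int\phi'^2\,dr .\qedhere
\]
\end{proof}

Our examples extend the warped products of \cite[Section~2]{Chen}. Let
\[
 g=dr^2+\sum_{j=1}^{n-1}e^{2F_j(r)}d\theta_j^2,\qquad w=e^{F_n(r)},\qquad
 S=\sum_{j<n}F_j+\frac\gamma2F_n .
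\]
A direct computation gives
\begin{equation}\label{eq:warped}
 V:=R_g-\gamma\frac{\Delta_gw}{w}=-2S''-S'^2-Q(F_1',\dots,F_n'),
\end{equation}
where
\[
 Q(\xi)=\sum_{j<n}\xi_j^2+\gamma\Bigl(1-\frac\gamma4\Bigr)\xi_n^2 .
\]
For this $V$ we have $-\gamma\Delta_g+R_g\ge V$, because
\[
 \int\bigl(\gamma|\nabla\phi|^2+(R_g-V)\phi^2\bigr)
 =\gamma\int w^2|\nabla(\phi/w)|^2 .
\]

We use two known obstructions. The manifold $\R^2\times T^{n-2}$ has no
complete metric of uniformly positive scalar curvature
\cite[p.~648]{Gromov18}. The manifold $\R\times T^{n-1}$ has no complete metric
of positive scalar curvature \cite{GL}.

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Inequality \eqref{eq:radial-hardy} excludes oscillation, so (1) implies (2).
Suppose now that (1) fails, and write $C=C_{n,\gamma}$. By
\eqref{eq:DE-relations}, $C\ge(n-1)/n>1/2$. We construct a counterexample to
(2) on $\R^2\times T^{n-2}$.

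\emph{Step 1: the profile.}
The equation has a solution $u$ that is eventually positive and satisfies
$\int^\infty u^{-2}=\infty$. Indeed, if an eventually positive solution $u_1$
has $\int^\infty u_1^{-2}<\infty$, take $u=u_1\int_r^\infty u_1^{-2}$. In
particular, $u/r$ is not eventually nondecreasing. So there is $r_0$ such that
$u>0$ on $[r_0,\infty)$ and $u'(r_0)<u(r_0)/r_0$.

The function $v=(\sin r)^{1/(2C)}$ has $v''<0$ on $(0,\pi)$. As $r\to0$, we
have $v\to0$ and $v'\to\infty$. Thus, for small $\delta>0$,
\[
 u'(r_0)<\frac{u(r_0)-v(\delta)}{r_0-\delta}<v'(\delta).
\]
Hence there is a smooth positive function $\hat u$ on $(0,\infty)$ with
$\hat u''<0$ that equals $v$ on $(0,\delta]$ and $u$ on $[r_0,\infty)$. Put
$S=2C\log\hat u$. Then $S=\log\sin r$ on $(0,\delta]$.

\emph{Step 2: the metric.}
The points
\[
 \xi^0=(1,0,\dots,0),\qquad\xi^1=E^{-1}(4-\gamma,\dots,4-\gamma,2)
\]
lie in the hyperplane $\sum_{j<n}\xi_j+\frac\gamma2\xi_n=1$, and $\xi^1$ is a
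critical point of $Q$ on it. Moreover,
\[
 Q(\xi^0)=1,\qquad Q(\xi^1)=\frac{4-\gamma}{E}=\frac1C-1<1 .
\]
It follows that $Q\le1$ on the segment from $\xi^0$ to $\xi^1$.

Let $\xi(r)$ be a smooth path in this segment that equals $\xi^0$ near $r=0$
and $\xi^1$ for $r\ge\delta$. Define the $F_j$ by $F_j'=S'\xi_j$, with
$F_1=\log\sin r$ and $F_2=\dots=F_n=0$ near $r=0$. Then $g$ is a smooth
complete metric on $\R^2\times T^{n-2}$, and $r$ is the distance to the torus
$K=\{r=0\}$. By \eqref{eq:warped},
\[
 V=-2S''-(1+Q(\xi))S'^2 .
\]
For $r\le\delta$, this is at least $-2S''-2S'^2=2$. For $r\ge\delta$, it equals
$-4C\hat u''/\hat u>0$, which is $k(r)$ for $r\ge r_0$. So (2) fails.

If $k$ is nonincreasing and $p\in K$, then $r_p\ge r$, and so $V\ge k(r_p)$
near infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
For (i), the equation
\[
 u''+\frac1{4r^2}\Bigl(1+\frac{C}{\log^2r}\Bigr)u=0
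\]
has the solution $\sqrt{r\log r}\,\cos\bigl(\frac12\sqrt{C-1}\,\log\log r\bigr)$
when $C\ge1$. It oscillates if $C>1$ and is positive if $C=1$. Both assertions
about (i) thus follow from Theorem~\ref{thm:radial}.

For the other two conditions, suppose that $M$ has no complete metric with
$R\ge1$. In \eqref{eq:radial-hardy}, take $\phi=\sqrt r$ on $[r_0+2,T]$, cut
off linearly on $[r_0+1,r_0+2]$ and on $[T,2T]$. This gives
\[
 \int_1^Trk(r)\,dr\le\frac{n-1}{n}\log T+O(1),
\]
so (ii) fails. On the curve given by Proposition~\ref{prop:hardy}, take
$\phi=(1+s)^{\theta/2}$ on $[1,T]$, cut off linearly on $[0,1]$ and on
$[T,2T]$. Since $\theta<1$, the right side of \eqref{eq:hardy} stays bounded as
$T\to\infty$. So (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Divergent curves of a complete metric have infinite length, so
Theorem~\ref{thm:main} applies with $V=1$.

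For the second assertion it suffices to treat $\gamma=4n/(n-1)$, since
increasing $\gamma$ weakens the hypothesis. On $\R\times T^{n-1}$, take
$F_1=\dots=F_{n-1}=F$ and $F_n=-\frac{n-1}{2}F$. Then $S=-F$ and
$Q(F_1',\dots,F_n')=-F'^2$, so \eqref{eq:warped} gives $V=2F''$. With
$F=r^2/4$ we obtain a complete metric with $-\gamma\Delta+R\ge1$.
\end{proof}

\appendix

\section{Identities for graphs}\label{app:graph}

We use the notation of Section~\ref{sec:graph}. The following formulas are
standard; compare \cite[Section~3]{WZ2}.

\begin{lemma}\label{lem:identities}
We have $\omega=A(X,\cdot)$ and $|df|_G^2=1-W^{-2}$. For every smooth function
$\phi$,
\begin{gather}
 \Delta_G\phi=\tr_G\Hess_g\phi-H\,X(\phi),\qquad\Delta_Gf=H/W,
 \label{eq:laplace}\\
 R_G=R_g-2\Ric_g(X,X)+H^2-|A|_G^2,\label{eq:gauss}\\
 \Delta_G\log W=|A|_G^2+\Ric_g(X,X)+X(H)+|\omega|_G^2 .\label{eq:jacobi}
\end{gather}
\end{lemma}

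\begin{proof}
The inverse metric is $G^{ij}=g^{ij}-X^iX^j$, and the Christoffel symbols of
$G$ and $g$ differ by $A_{ij}X^k$. Together with the definition of $W$, this
gives the first assertions and \eqref{eq:laplace}.

The graph of $f$ in $M\times\R$ has unit normal $(X,-W^{-1})$ and second
fundamental form $A$. So \eqref{eq:gauss} is the Gauss equation.

The vertical field $\partial_t$ has normal component $-W^{-1}$ and tangential
component $W^{-1}X$, and its flow preserves mean curvature. The variation
formula for mean curvature therefore gives
\[
 \Delta_GW^{-1}+\bigl(|A|_G^2+\Ric_g(X,X)\bigr)W^{-1}+W^{-1}X(H)=0 .
\]
Multiplying by $W$ yields \eqref{eq:jacobi}.
\end{proof}

\section{A test case for (G1)}\label{app:nil}

Let $N$ be the total space of a complex line bundle of Euler number one over a
flat torus with coordinates $x,y$ and area $2\pi$. Let $\theta$ be a connection
form on its unit circle bundle, with period $2\pi$ on the fibers and
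$d\theta=dx\wedge dy$. Consider smooth complete metrics on $N$ of the form
\begin{equation}\label{eq:nil}
 g=dr^2+a_1(r)^2dx^2+a_2(r)^2dy^2+a_3(r)^2\theta^2 .
\end{equation}
For related metrics of positive scalar curvature on ends, see \cite{Lott}.

\begin{proposition}\label{prop:nil}
Some metrics of the form \eqref{eq:nil} have $R_g>0$. All of those satisfy
$\mathcal C_\infty(g)\le6/11$.
\end{proposition}

\begin{proof}
Let a dot denote differentiation in $t=\log r$. Put $p_j=\dot a_j/a_j$,
$p_0=1-p_1-p_2-p_3$, $\mathbf p=(p_0,\dots,p_3)$ and $Z=ra_3/(a_1a_2)$. Then
\[
 r^2R_g=2\dot p_0+1-|\mathbf p|^2-\tfrac12Z^2 .
\]
The choice $a_1=a_2=(1+r^2)^{1/4}$, $a_3=r(1+r^2)^{-1/2}$ gives
$R_g=2(1+r^2)^{-2}>0$.

Now suppose that $r^2R_g\ge C>0$ for $t\ge t_0$. Then $2\dot p_0\ge p_0^2-1$,
so $p_0\le1$, since otherwise $p_0$ would blow up. Integration gives
\[
 \int_{t_0}^T\Bigl(|\mathbf p|^2+\tfrac12Z^2\Bigr)dt\le(1-C)T+O(1).
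\]
In particular, $Z\le2$ along some sequence $T_i\to\infty$. Since
$\dot Z/Z=1-p_1-p_2+p_3$, the averages of $\mathbf p$ over $[t_0,T_i]$
subconverge to a vector $\bar{\mathbf p}$ with
\[
 \textstyle\sum_j\bar p_j=1,\qquad\bar p_1+\bar p_2-\bar p_3\ge1,\qquad
 |\bar{\mathbf p}|^2\le1-C .
\]
For $\mathbf p^*=\frac1{11}(2,5,5,-1)$, the first two relations give
$\langle\mathbf p^*,\bar{\mathbf p}\rangle\ge\frac5{11}=|\mathbf p^*|^2$. Hence
$|\bar{\mathbf p}|^2\ge5/11$ and $C\le6/11$. As $r$ differs from the distance
to a point by a bounded amount, the claim follows.
\end{proof}

The examples on $\R^2\times T^2$ show that (G2) requires $C_4\ge3/4$. Any bound
$\mathcal C_\infty\le C<3/4$ valid for all complete metrics of positive scalar
curvature on $N$ would therefore disprove Conjecture~\ref{conj}. We have not
been able to remove the symmetry assumption from Proposition~\ref{prop:nil}.

\end{document}
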